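\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Layered Exact-Repair Regenerating Codes Via Successive Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main result of Tian, Sasidharan, Aggarwal, Vaishampayan and Kumar on layered exact-repair regenerating codes, for all $[n,k,d]$ and with the help-by-transfer property. Each block of a design stores the values of a polynomial, and coefficients of equal degree form a word of an outer code. The message is then decoded by interpolation, one degree at a time. This single construction replaces the rank-metric precoding, the Nullstellensatz argument and the case analysis for Steiner systems in the original proof. The repair traffic is balanced by one exchange step instead of an analysis of cyclic orbits. The proof also gives more: the codes are explicit over every field with at least $n$ elements, and every repetition factor that makes the repair bandwidth an integer is allowed.
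\end{abstract}

\section{Introduction}

A distributed storage system spreads a message over $n$ nodes so that any $k$ of them determine it. When a node fails, its content is rebuilt from data supplied by any $d$ surviving nodes. Dimakis {\em et al.} \cite{Dimakis} introduced regenerating codes to study how the size of this transfer trades off against the storage per node. They found the optimal tradeoff for functional repair, where the new node may differ from the old one. Its two ends are the minimum storage regenerating (MSR) point and the minimum bandwidth regenerating (MBR) point.

Under exact repair the lost content itself must be restored. Tian, Sasidharan, Aggarwal, Vaishampayan and Kumar \cite{Layered} showed that space-sharing between the two ends can still be beaten. Their layered codes place a short maximum distance separable (MDS) code on each block of a design, and the helpers only forward stored symbols. For $k=d=n-1$, Tian \cite{Tian26} recently proved that these codes, with space-sharing, give the whole exact-repair tradeoff.

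The case $k=d=n-1$ is easy, and the work in \cite{Layered} lies in passing to general parameters. When $k<d$, the blocks must be coupled so that $k$ nodes suffice for decoding. This is done there in three ways: by a five-case argument for Steiner systems, by Gabidulin precoding over a large extension field, and by a Nullstellensatz argument that starts from the Gabidulin solution and gives existence over fields of size at least $\binom nk$. When $d<n-1$, the repair traffic must also be divided equally among the helpers. This is done by repeating the design, and the number of repetitions is reduced by classifying the orbits of blocks under cyclic shifts.

In this work we give a short argument for each of these two steps. The first rests on the observation that the message size in \cite{Layered} can be written as
\begin{align}
\sum_{B}\min\{|B\cap K|,s\}=\sum_{\ell=1}^{s}\#\{B:|B\cap K|\geq \ell\},\label{eqn:count}
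\end{align}
where $B$ runs over the blocks, $K$ is a set of $k$ nodes, and $s$ is the dimension of the short code. The right side describes a decoder. If each block stores a polynomial of degree less than $s$, then the $\ell$-th term counts the blocks in which $K$ can find the coefficient of $x^{\ell-1}$ once the higher coefficients are known. It is therefore enough to protect each coefficient by its own erasure code. For the second step, we show that a symbol can always be shifted from a busier helper to a less busy one.

The placement of short codes on blocks is that of \cite{Layered}, and the tools we add also have precedents. Using one outer code per coefficient is generalized concatenation \cite{BZ}, which appears in storage in the form of integrated interleaved codes \cite{BH}. Our outer codes are the Johnson graph codes of Duursma and Li \cite{DL}, the closest earlier work, where they serve to concatenate layered codes of different block sizes when $d=n-1$. Lemma~\ref{lem:minors} and the idea of its proof are theirs, and we include the proof in full. The exchange step is a switching argument of the kind used for almost-regular hypergraphs; see, {\em e.g.}, \cite{Bryant}. To our knowledge, the derivation of the general layered codes from (\ref{eqn:count}), and the exact condition on the number of repetitions, are new.

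Other later work has aimed at better tradeoffs. The extension of layered codes in \cite{GEC} balances the traffic with $n!$ permuted copies and keeps the rank-metric precoding. Improved layered codes \cite{SSK} require $d=n-1$. Cascade codes \cite{EM} and moulin codes \cite{DLW} cover all $[n,k,d]$ over small fields, but they have different parameters and their helpers in general perform computation.

Section~\ref{sec:prelim} fixes notation and states the theorem. Section~\ref{sec:canonical} treats repair and the case $d=k$, Section~\ref{sec:general} treats $d>k$, and Section~\ref{sec:conclusion} concludes. The proof of the theorem consists of Propositions~\ref{prop:balance} and~\ref{prop:decode} and Lemma~\ref{lem:minors}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $1\leq k\leq d<n$, and the nodes are indexed by $I_n=\{1,\ldots,n\}$.

\subsection{Exact-Repair Regenerating Codes}

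An $[n,k,d]$ exact-repair regenerating code over $\F_q$ maps $M$ message symbols to $\alpha$ symbols per node. Any $k$ nodes determine the message, and any node can be restored from any $d$ others, each of which sends $\beta$ symbols. The code is {\em help-by-transfer} if each helper sends a subset of its stored symbols. As in \cite{Layered}, this subset may depend on the failed node and on the set of helpers.

Put $\bar\alpha=\alpha/M$ and $\bar\beta=\beta/M$. The functional-repair tradeoff is the boundary of the cut-set bound \cite{Dimakis},
\begin{align}
\sum_{i=0}^{k-1}\min\{\bar\alpha,(d-i)\bar\beta\}\geq 1.\label{eqn:cutset}
\end{align}
For $d=k$, the MSR and MBR points are $(\frac1k,\frac1k)$ and $(\frac{2}{k+1},\frac{2}{k(k+1)})$, and the space-sharing line through them is $k(\bar\alpha+\bar\beta)=2$.

\subsection{Block Designs}

A design $\cB$ is a list of $N$ subsets of $I_n$ of size $r$, called blocks. Repeated blocks are treated as distinct. We use the same two classes as \cite{Layered}.
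\begin{itemize}
\item The duplicated combination block design (DCBD) consists of $\nu$ copies of the list of all $r$-subsets. It has $N=\nu\binom nr$ blocks, and each node lies in $\nu\binom{n-1}{r-1}$ of them.
\item In a balanced incomplete block design (BIBD), every two nodes lie together in exactly $\lambda$ blocks. It has $N=\frac{\lambda n(n-1)}{r(r-1)}$ blocks, and each node lies in $\frac{\lambda(n-1)}{r-1}$ of them. For $\lambda=1$ it is a Steiner system.
\end{itemize}

\subsection{The Main Theorem}

Set $m=n-d$, fix a block size $r$ with $m<r\leq n$, and write $s=r-m$.

\begin{theorem}
\label{thm:main}
Let $\nu$ be a positive integer such that
\begin{align}
d\ \Big|\ s\nu\binom{n-1}{r-1}.\label{eqn:div}
\end{align}
Over every field $\F_q$ with $q\geq n$, there is an explicit linear $[n,k,d]$ exact-repair regenerating code, with the help-by-transfer property, for which
\begin{align}
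\alpha=\nu\binom{n-1}{r-1},\qquad \beta=\frac{s\alpha}{d},\qquad
M=\nu\sum_{p=0}^{r}\binom kp\binom{n-k}{r-p}\min\{p,s\}.\label{eqn:parameters}
\end{align}
If $k=d$, then $q\geq r$ suffices. If $k=d=n-1$, then any field suffices.
\end{theorem}

This contains the main result of \cite{Layered} (Propositions 1, 5 and 6 there). That paper obtains (\ref{eqn:parameters}) explicitly over extension fields of degree at least $s\nu\binom nr$, and non-explicitly for $q\geq\binom nk$; note that $\binom nk\geq n$. It takes either $\nu=d$, which clearly satisfies (\ref{eqn:div}), or a reduced value, which is checked in the appendix. Condition (\ref{eqn:div}) says only that $\beta$ is an integer, so it cannot be relaxed.

\section{Canonical Codes for $[n,k,d=k]$}
\label{sec:canonical}

\subsection{Canonical Codes in Polynomial Form}

We first recall the canonical code of \cite{Layered}, with Reed--Solomon codes as its components. Let $q\geq r$, and in each block $B$ label the nodes $i\in B$ by distinct elements $a_{B,i}\in\F_q$. The message consists of one polynomial $f_B$ of degree less than $s$ for each block, and
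\begin{align*}
\text{node $i$ stores $f_B(a_{B,i})$ for every block $B$ containing $i$.}
\end{align*}
Thus $M=sN$, and $\alpha$ is the number of blocks through a node.

A set $\Delta$ of $d$ nodes omits only $m$ nodes, so $|B\cap\Delta|\geq s$ for every block. Hence any $d$ nodes determine the message by interpolation. To repair a node $j\notin\Delta$, choose for each block $B\ni j$ a set
\begin{align*}
R_B\subseteq B\cap\Delta,\qquad |R_B|=s.
\end{align*}
The helpers in $R_B$ forward their values of $f_B$, from which the new node finds $f_B(a_{B,j})$. We call the family $(R_B)$ a {\em schedule}. The {\em load} $\beta_i$ of helper $i$ is the number of blocks $B$ with $i\in R_B$, and the $d$ loads sum to $s\alpha$.

So far we have used only that any $s$ symbols of a block determine the others. When $m=1$, a single parity check has this property over any field, and it may be used instead. In that case the schedule is forced, and for a BIBD every load equals $\lambda$.

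\subsection{Uniform Repair for DCBDs}

\begin{prop}
\label{prop:balance}
For a DCBD, any failed node $j$ and any helper set $\Delta$, there is a schedule in which any two loads differ by at most one. Under (\ref{eqn:div}), all its loads therefore equal $s\alpha/d$.
\end{prop}

\begin{IEEEproof}
Take a schedule that minimizes $\sum_i\beta_i^2$, and suppose that $\beta_u\geq\beta_v+2$ for two helpers $u,v$. The transposition $\sigma=(u\;v)$ preserves $\Delta$, and it permutes the blocks through $j$ within each of the $\nu$ copies. Since more blocks use $u$ than use $v$, there is a block $B$, with image $B'=\sigma B$, such that
\begin{align*}
u\in R_B,\qquad v\notin R_{B'}.
\end{align*}
Replace $R_B$ by $\sigma R_{B'}$ and $R_{B'}$ by $\sigma R_B$; this is a single replacement if $B'=B$. The result is again a schedule.

If $B'\neq B$, then $v\notin B$ and $u\notin B'$. So in either case the sets removed contain $u$ once in total and do not contain $v$, and the sets inserted are their images under $\sigma$. Thus $\beta_u$ falls by one, $\beta_v$ rises by one, and the other loads are unchanged. The sum of squares falls by $2(\beta_u-\beta_v-1)>0$, a contradiction.
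\end{IEEEproof}

When $k=d$, every nonzero term of the sum in (\ref{eqn:parameters}) has $p\geq s$, so the formula reads $M=sN$. Theorem~\ref{thm:main} is thus proved for $k=d$, including the two statements on smaller fields.

\subsection{Performance Assessment of Canonical Codes}

For completeness, we derive the performance statements of \cite{Layered} from these parameters.

\begin{prop}
Let $k=d$. If $m<s<k$, the code operates between the MSR and MBR points and strictly below the space-sharing line. If $k=d=r=n-1\geq3$, it also meets the cut-set bound.
\end{prop}

\begin{IEEEproof}
We have $(\bar\alpha,\bar\beta)=(\frac{r}{ns},\frac{r}{nk})$, with $r=s+m$ and $n=k+m$. If $m<s<k$, then $\frac1k<\bar\alpha<\frac2n\leq\frac2{k+1}$ and
\begin{align*}
2-k(\bar\alpha+\bar\beta)=\frac{(k-s)(s-m)}{ns}>0.
\end{align*}
In the second case $m=1<s=k-1$ and $\bar\beta<\bar\alpha<2\bar\beta$. The left side of (\ref{eqn:cutset}) is then $(k-1)\bar\alpha+\bar\beta=\frac kn+\frac1n=1$.
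\end{IEEEproof}

\section{Code Constructions for $d>k$}
\label{sec:general}

Every subcode of the canonical code is repaired by the same schedules. It remains to find a subcode of the required dimension that can be decoded from any $k$ nodes.

\subsection{One Outer Code for Each Coefficient}

Let $\cB$ be any design, and let $\cC_1,\ldots,\cC_s\subseteq\F_q^{\cB}$ be linear codes with coordinates indexed by the blocks. The message is now a tuple $(c_1,\ldots,c_s)\in\cC_1\times\cdots\times\cC_s$, and block $B$ stores, as before, the values of
\begin{align}
f_B(x)=c_1(B)+c_2(B)x+\cdots+c_s(B)x^{s-1}.\label{eqn:code}
\end{align}
For a set $K$ of $k$ nodes, put $\cB_\ell(K)=\{B\in\cB:|B\cap K|\geq\ell\}$. Recall that a set of coordinates is an {\em information set} of a code if every assignment of values to it extends to exactly one codeword.

\begin{prop}
\label{prop:decode}
Suppose that $\cB_\ell(K)$ is an information set of $\cC_\ell$ for $\ell=1,\ldots,s$. Then the nodes in $K$ determine the message, and its size is $M=\sum_{B}\min\{|B\cap K|,s\}$.
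\end{prop}

\begin{IEEEproof}
We recover $c_s,c_{s-1},\ldots,c_1$ in this order. Suppose that $c_{\ell+1},\ldots,c_s$ are known, and subtract their contribution from the stored values. What remains in each block is a polynomial of degree less than $\ell$. For $B\in\cB_\ell(K)$ we have at least $\ell$ of its values, so interpolation gives $c_\ell(B)$. These coordinates form an information set, so they determine $c_\ell$.

The message size is $\sum_\ell\dim\cC_\ell=\sum_\ell|\cB_\ell(K)|$, and a block $B$ is counted $\min\{|B\cap K|,s\}$ times in this sum.
\end{IEEEproof}

\subsection{Outer Codes for Steiner Systems and BIBDs}

Consider $[n,k,d]=[n,n-2,n-1]$, so that $s=r-1$, and let $\cB$ be a BIBD. For $\ell<s$ we have $\cB_\ell(K)=\cB$, while $\cB_s(K)$ omits exactly the $\lambda$ blocks that contain both nodes outside $K$. So we leave the lower coefficients uncoded and take for $\cC_s$ any $[N,N-\lambda]$ MDS code. Proposition~\ref{prop:decode} gives
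\begin{align*}
\alpha=\frac{\lambda(n-1)}{r-1},\qquad\beta=\lambda,\qquad M=\frac{\lambda n(n-1)}{r}-\lambda
\end{align*}
for all $q\geq\max\{r,N\}$. For a Steiner system, the only constraint needed is $\sum_Bc_s(B)=0$, so $q\geq r$ suffices. These are the parameters of \cite[Sec.~IV-A]{Layered}.

\subsection{Outer Codes for DCBDs and General $[n,k,d]$}

For a DCBD, $|\cB_\ell(K)|$ does not depend on $K$, so long Reed--Solomon codes would already serve as outer codes. The following codes, from \cite{DL}, do so whenever $q\geq n$.

Let $\nu=1$ for now, and let $U\subseteq\F_q^n$ be an $[n,k]$ Reed--Solomon code. For $v_1,\ldots,v_r\in\F_q^n$, let $v_1\wedge\cdots\wedge v_r\in\F_q^{\cB}$ be the vector of $r\times r$ minors of the matrix with these rows, its entry at $B$ being the minor on the columns $B$. Define
\begin{align*}
\cC_\ell=\operatorname{span}\{v_1\wedge\cdots\wedge v_r:\ \text{at least $\ell$ of the $v_i$ lie in $U$}\}.
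\end{align*}

\begin{lemma}
\label{lem:minors}
For every set $K$ of $k$ nodes, $\cB_\ell(K)$ is an information set of $\cC_\ell$.
\end{lemma}

\begin{IEEEproof}
Let $e_1,\ldots,e_n$ be the unit vectors. For $i\in K$, let $g_i$ be the word of $U$ that agrees with $e_i$ on $K$. For $i\notin K$, let $g_i=e_i$. With $K$ listed first, the matrix with rows $g_i$ is
\begin{align*}
G=\begin{pmatrix}I&*\\0&I\end{pmatrix}.
\end{align*}
Its rows are a basis of $\F_q^n$, and those indexed by $K$ are a basis of $U$. For $r$-sets $S$ and $B$, let $g_S(B)$ be the minor of $G$ with rows $S$ and columns $B$. Expand each $v_i$ in the rows of $G$. Since determinants are multilinear and alternating, $\cC_\ell$ is the span of the vectors $g_S$ with $S\in\cB_\ell(K)$.

Clearly $g_S(S)=1$. If $g_S(B)\neq0$, the submatrix has no zero column and no zero row, which forces $B\cap K\subseteq S$ and $S\setminus K\subseteq B$, respectively. Hence either $|B\cap K|<|S\cap K|$ or $B=S$. When the blocks are ordered by the size of their intersection with $K$, the square matrix $(g_S(B))_{S,B\in\cB_\ell(K)}$ is therefore triangular with unit diagonal. It is invertible, which proves the lemma.
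\end{IEEEproof}

The vectors $g_S$, $S\in\cB_\ell(K)$, for any one choice of $K$ are the rows of an explicit generator matrix of $\cC_\ell$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Use (\ref{eqn:code}) on the DCBD, taking as the $\ell$-th outer code the direct product of $\nu$ copies of $\cC_\ell$. By Lemma~\ref{lem:minors} and Proposition~\ref{prop:decode}, any $k$ nodes determine the message. Exactly $\nu\binom kp\binom{n-k}{r-p}$ blocks meet a given $k$-set in $p$ nodes, so $M$ is as in (\ref{eqn:parameters}). Each node stores $\alpha=\nu\binom{n-1}{r-1}$ symbols. By Proposition~\ref{prop:balance}, it is restored by any $d$ helpers, each forwarding $s\alpha/d$ stored symbols.
\end{IEEEproof}

\begin{example}
Let $[n,k,d]=[5,3,4]$, $r=3$, $\nu=1$ and $q=5$. Each of the ten triples stores three values of a polynomial $c_1(B)+c_2(B)x$. The intercepts $c_1(B)$ are free, and the slopes $c_2(B)$ form a word of a $[10,7]$ code. Any three nodes see at least two values in seven of the triples. This gives seven slopes, and hence all ten. They see at least one value in every triple, which then gives the intercepts. Thus $(M,\alpha,\beta)=(17,6,3)$.
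\end{example}

\begin{remark}
If one wants only existence for $q\geq\binom nk$, the outer codes can be replaced by a greedy choice familiar from network coding \cite{Jaggi}. In the canonical code, which has dimension $sN$, the words that vanish on the nodes of $K$ form a subspace $W_K$ of codimension $\sum_B\min\{|B\cap K|,s\}=M$. Let $V$ be a maximal subspace with $V\cap W_K=\{0\}$ for all $K$, so that $V$ is decodable from any $k$ nodes. If $\dim V<M$, the subspaces $V+W_K$ are all proper, and they cover at most $1+q(q^{sN-1}-1)<q^{sN}$ words. An uncovered word could then be adjoined to $V$. Hence $\dim V=M$.
\end{remark}

\subsection{Performance Assessment of the General Codes}

Every code satisfies $k\bar\alpha\geq1$ and $k\bar\beta\geq0$. The codes above approach both bounds together at high rate. This is proved in \cite{Layered} for $d=k$ and stated there for $d>k$.

\begin{prop}
Fix integers $\tau_1>\tau_2\geq0$, and let $n=k+\tau_1$, $d=k+\tau_2$, $r=\lceil\sqrt k\rceil$ and $\nu=d$. Then $(k\bar\alpha,k\bar\beta)\to(1,0)$ as $k\to\infty$.
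\end{prop}

\begin{IEEEproof}
For large $k$ we have $r>\tau_1\geq m$, so Theorem~\ref{thm:main} applies. Both $|B\cap K|$ and $s$ are at least $r-\tau_1$, and hence $M\geq(r-\tau_1)N$. Since $\alpha=rN/n$,
\begin{align*}
1\leq k\bar\alpha\leq\frac{r}{r-\tau_1},\qquad k\bar\beta=\frac sd\,k\bar\alpha\leq\frac rk\,k\bar\alpha.
\end{align*}
The limits follow because $r\to\infty$ and $r/k\to0$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Codes with the parameters and the help-by-transfer property of \cite{Layered} were obtained for all $[n,k,d]$ from polynomial interpolation, one triangular matrix and one exchange step. The canonical codes, the codes on Steiner systems and BIBDs, and the general codes are all instances of (\ref{eqn:code}). The general codes are explicit over any field with at least $n$ elements, and the design needs to be repeated only as often as the integrality of $\beta$ requires.

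\appendix[The Repetition Factor of Tian et al.]

This appendix is not used in the proof of Theorem~\ref{thm:main}. It confirms that the theorem covers the value of $\nu$ in \cite[Prop.~1]{Layered}. For $1\leq p\leq m$, put $\theta_p=\gcd(d,r-p)$, $b_p=\binom{m-1}{p-1}$ and $\zeta_p=\lcm\{t/\gcd(t,s):t\mid\theta_p\}$. The value in question is
\begin{align*}
\nu=\lcm\{\zeta_p/\gcd(\zeta_p,b_p):1\leq p\leq m\}.
\end{align*}
By definition $\theta_p\mid s\zeta_p$ and $\zeta_p\mid\nu b_p$, so $\theta_p\mid s\nu b_p$. Also $d$ divides both $d\binom d{r-p}$ and $(r-p)\binom d{r-p}=d\binom{d-1}{r-p-1}$, so it divides $\theta_p\binom d{r-p}$. Therefore $d$ divides every term of
\begin{align*}
\sum_{p=1}^m s\nu b_p\binom d{r-p}=s\nu\binom{n-1}{r-1},
\end{align*}
which gives (\ref{eqn:div}). The improvement can be strict: for $n=10$, $d=6$ and $r=5$ the value above is $2$, whereas (\ref{eqn:div}) holds with $\nu=1$ because $\binom94=126$.

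\begin{thebibliography}{99}

\bibitem{Dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' {\em IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

\bibitem{Layered}
C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered exact-repair regenerating codes via embedded error correction and block designs,'' {\em IEEE Trans. Inf. Theory}, vol.~61, no.~4, pp.~1933--1947, 2015. Numbering refers to arXiv:1408.0377.

\bibitem{Tian26}
C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

\bibitem{BZ}
E.~L. Blokh and V.~V. Zyablov, ``Coding of generalized concatenated codes,'' {\em Probl. Peredachi Inf.}, vol.~10, no.~3, pp.~45--50, 1974.

\bibitem{BH}
M.~Blaum and S.~R. Hetzler, ``Integrated interleaved codes as locally recoverable codes: Properties and performance,'' arXiv:1602.02704, 2016.

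\bibitem{DL}
I.~Duursma and X.~Li, ``Johnson graph codes,'' arXiv:1912.10388, 2019.

\bibitem{Bryant}
D.~Bryant, ``On almost-regular edge colourings of hypergraphs,'' {\em Electron. J. Combin.}, vol.~23, no.~4, paper P4.7, 2016.

\bibitem{GEC}
S.~Goparaju, S.~El Rouayheb, and R.~Calderbank, ``New codes and inner bounds for exact repair in distributed storage systems,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2014; arXiv:1402.2343.

\bibitem{SSK}
K.~Senthoor, B.~Sasidharan, and P.~V. Kumar, ``Improved layered regenerating codes characterizing the exact-repair storage-repair bandwidth tradeoff for certain parameter sets,'' in {\em Proc. IEEE Inf. Theory Workshop}, Jerusalem, 2015.

\bibitem{EM}
M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' {\em IEEE Trans. Inf. Theory}, vol.~66, no.~12, 2020.

\bibitem{DLW}
I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911, 2020.

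\bibitem{Jaggi}
S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' {\em IEEE Trans. Inf. Theory}, vol.~51, no.~6, pp.~1973--1982, 2005.

\end{thebibliography}

\end{document}
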